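# Locking and regularisation of chimeras on a short ring: Arnold tongues and stability thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies show that a periodic force can entrain a chimera in the Kuramoto–Battogtokh ring and can stabilise an unstable one. We prove entrainment and stabilisation for short rings with nearly neutral coupling. On the macroscopic level, the border of the Arnold tongue is given by the distance to an explicit plane curve. On the mesoscopic level, spectral stability reduces to one scalar equation, which yields a stability diagram in elementary functions when the incoherent domain is narrow. The force also creates stable chimeras for neutral and repulsive coupling, where free ones do not exist. For neutral coupling on a ring of length $L$, narrow chimeras become stable at the asymptotic amplitude $\pi^2L^2/128$.

---

In a chimera, identical oscillators divide into a coherent and an incoherent domain. Kuramoto and Battogtokh (KB) found this pattern on a ring with exponential coupling [1]; see [2] for a review. In the continuum limit it is a rotating wave of the Ott–Antonsen equation [3,4]. Its linearisation has essential spectrum on the imaginary axis [5], and the eigenvalues that decide stability are usually computed numerically [6].

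Bolotov, Smirnov, Osipov and Pikovsky [7] added a uniform periodic force to the KB ring. For one phase lag and three ring lengths they computed the locking region, or Arnold tongue (AT). They also found that an unstable chimera can become stable in part of it. Similar numerical results were later obtained for two populations [8]. Mircheski and Nakao [9] derived phase and position equations for a weakly perturbed chimera, taking its stability as an assumption. We know of no proof that a force stabilises a chimera in the ring.

In this paper we give such a proof for the model of [7], and we locate the thresholds. The small parameter is the ring length. Abrams and Strogatz used a similar limit of nearly global coupling to expand free chimeras for a cosine kernel [10]. We first construct the locked states, then derive a stability criterion, and finally apply it to narrow chimeras and to strong forcing. The proofs are in the Supplementary Material (SM) below.

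The model, with phase lag $\alpha$, forcing amplitude $\varepsilon$ and forcing frequency $\Omega$, is
$$
\partial_t\varphi=\operatorname{Im}\big(e^{-i(\varphi+\alpha)}Ge^{i\varphi}+\varepsilon e^{i(\Omega t-\varphi)}\big).
$$
We rescale the ring to unit length and put $\delta=L^2$. Convolution with the KB kernel is then $G=(1-\delta^{-1}\partial_x^2)^{-1}$. Spatial means are written $\langle\cdot\rangle$. We set
$$
\beta=\pi/2-\alpha=\delta b,\qquad \omega=-\Omega=1-\delta\Delta .
$$
Write the local order parameter as $z(x,t)e^{i(\Omega t+\varphi_0)}$. The Ott–Antonsen equation of [7] becomes
$$
\partial_tz=i\omega z-\tfrac i2(h+\bar hz^2),\qquad h=e^{i\beta}Gz+F, \tag{1}
$$
where $F=i\varepsilon e^{-i\varphi_0}$. Locked states are stationary solutions. With the locally stable root they satisfy
$$
\bar hz=\omega-i\mu,\qquad \mu^2=|h|^2-\omega^2. \tag{2}
$$
Here $\mu>0$ in the coherent domain and $i\mu>0$ in the incoherent one. We call a state *stable* if the linearisation of (1) has no spectrum in the open right half-plane.

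For $F=0$, averaging (2) gives $\cos\alpha\,\langle\bar zGz\rangle=\langle\operatorname{Re}\mu\rangle$. Since $G$ is positive definite, a free chimera with an attracting coherent domain requires $\cos\alpha>0$ (compare [6]).

As $L\to0$, the function $(\omega^2-|h|^2)/2\delta^2$ will tend to a periodic solution of
$$
u''=\rho-r,\qquad r=\sqrt{2\max(u,0)},\qquad \rho=\langle r\rangle . \tag{3}
$$
We also put $s=\sqrt{2\max(-u,0)}$ and $B=\langle s\rangle$.

To integrate (3), let $\hat u$ solve $\hat u''=p-\hat r$ with $\hat u(0)=1/2$, $\hat u'(0)=0$ and $0<p<2/3$. By the first integral, the arcs where $\hat u>0$ and $\hat u<0$ have half-lengths
$$
X=\int_0^1\frac{y\,dy}{\sqrt{\frac23(1-y^3)-p(1-y^2)}},\qquad Y=\frac{\sqrt{2/3-p}}{p}.
$$
With $T=2(X+Y)$, the function $u(x)=T^{-4}\hat u(Tx)$ has period one, and
$$
\ell=\frac{X}{X+Y},\qquad \rho=\frac p{T^2},\qquad B=\frac\pi8(1-\ell)^2\sqrt\rho . \tag{4}
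$$
Here $\ell$ is the fraction of the ring on which $u>0$. As $p$ grows, $X$ increases and stays bounded, while $Y$ decreases from $\infty$ to $0$. So each $\ell\in(0,1)$ labels exactly one profile.

**Theorem 1 (locking).** *Let $(\ell,b,\Delta)$ range over a compact subset of $(0,1)\times\mathbb R^2$. For all small $L$ there is a $C^1$ family of even locked chimeras, incoherent exactly on $|x|<\ell/2$, with*
$$
z=1-L^2(r+is)+O(L^4),\qquad F=L^2\big[\rho-\Delta+i(B-b)\big]+O(L^4).
$$
*For each $\ell$, the force vanishes at some $(b,\Delta)=(B,\rho)+O(L^2)$.*

Thus $\mathcal C=\{(B(\ell),\rho(\ell))\}$ is the curve of free chimeras, and $\varepsilon/L^2$ is asymptotically the distance from $(b,\Delta)$ to a point of it. Suppose the circle of radius $e$ about $(b,\Delta)$ separates two points of $\mathcal C$. By the intermediate value theorem, a locked chimera with $\varepsilon=L^2e$ then exists for small $L$. To leading order, the AT of this family therefore has the lower border
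$$
\varepsilon=L^2\operatorname{dist}\big((b,\Delta),\mathcal C\big). \tag{5}
$$
This formula is not restricted to the tip of the tongue. On the microscopic level, (2) gives the mean frequencies $\Omega+L^2r(x)+O(L^4)$.

Next we consider stability. Let $\kappa=\Delta-\rho$ be the detuning, and write eigenvalues as $L^2\Lambda$. Define
$$
q=\frac r{\Lambda^2+r^2},\qquad
m=\begin{cases}\Lambda/(\Lambda^2+r^2),&u>0,\\ 1/(\Lambda+s),&u<0,\end{cases}
\qquad S_\Lambda=-\partial_x^2-q .
$$
Let $v_\Lambda$ be the even periodic solution of $S_\Lambda v=1$, and put
$$
\chi(\Lambda)=\langle mv_\Lambda\rangle,\qquad D(\Lambda)=(\Lambda+B-b)\chi(\Lambda)-\kappa . \tag{6}
$$

**Theorem 2 (stability criterion).** *Let $\ell\le1/2$. Then $D$ is well defined and holomorphic for $\operatorname{Re}\Lambda>0$.*

1. *If $|D|$ is bounded away from zero there, the locked chimera is stable for all small $L$.*
2. *If $D$ has a zero there, it is unstable for all small $L$.*

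*Both conclusions hold uniformly for nearby $(\ell,b,\Delta)$.*

The criterion covers all perturbations in (1), including asymmetric ones. One can read (6) as a feedback loop: the mean incoherence shifts the phase relative to the force, and this shift changes the effective phase lag. Sieber, Omel'chenko and Wolfrum [11] controlled chimeras by feeding the measured order parameter back into the phase lag. Here no measurement is needed.

For narrow chimeras the criterion can be evaluated explicitly. For $t>0$ define
$$
\gamma_1=1+2t^2\Big(1-\frac t{\sqrt{1+t^2}}\Big),\qquad
\gamma_2=1+\frac{t^2\operatorname{arsinh}(1/t)}{\sqrt{1+t^2}},\qquad
\Theta=1-\frac{\gamma_1}{\gamma_2}.
$$
The function $\Theta$ is positive (SM D) and tends to zero as $t\to0$ and as $t\to\infty$.

**Theorem 3 (stability diagram).** *Fix $\theta\le1$ and $\kappa$. Put $b=\theta B(\ell)$ and*
$$
\kappa_c=\frac{\pi^2}{128}(1-\theta).
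$$
*The following holds for all sufficiently small $\ell$, and then all sufficiently small $L$.*

1. *If $\kappa<\kappa_c$, or if $(\theta,\kappa)=(1,0)$, the chimera is unstable.*
2. *If $\kappa>\kappa_c$, let $t>0$ be the unique root of $\kappa=\kappa_c\gamma_1(t)+t^2\gamma_2(t)/8$. The chimera is stable if $\theta<\Theta(t)$ and unstable if $\theta>\Theta(t)$.*

The point $(\theta,\kappa)=(1,0)$ is the free chimera. It is of the nearly synchronous, monotonically unstable type found numerically in [6].

**Corollary (regularisation).** *Let $\kappa>\pi^2/128$. Take $\ell_0$ sufficiently small, and then $L$ sufficiently small. The free chimera with incoherent fraction $\ell_0$ is unstable. At the same $L$ and $\alpha$, a continuous family of locked chimeras leads from it to a stable one. The amplitude $\varepsilon/L^2$ of the latter tends to $\kappa$ as $L\to0$ and then $\ell_0\to0$.*

*Proof.* Since $\Theta>0$, the stability condition holds at this $\kappa$ for $\theta=0$, and hence for some $\theta>0$. Because $B(\ell)\to0$ as $\ell\to0$, we can choose a small $\ell_1$ with $\theta B(\ell_1)=B(\ell_0)$. In the family of Theorem 1, keep $b$ at its value for the free chimera. Raise the detuning to $\kappa$, and then move $\ell$ from $\ell_0$ to $\ell_1$. Theorem 3 and the uniformity in Theorem 2 apply at the two ends. ∎

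For $\alpha\ge\pi/2$ we have $\theta\le0$, so the condition $\theta<\Theta(t)$ is automatic. Narrow chimeras are then stable for $\kappa>\kappa_c$ and unstable for $\kappa<\kappa_c$, although no free chimera exists. At $\alpha=\pi/2$ the threshold amplitude is asymptotically
$$
\varepsilon_c=\frac{\pi^2}{128}L^2 .
$$

Finally, stabilisation does not require a narrow incoherent domain. Let $A=\langle(B-s)u\rangle$. This is positive by Chebyshev's inequality, because $s$ is a nonconstant, nonincreasing function of $u$.

**Theorem 4 (strong forcing).** *Fix $\ell\le1/2$, $b_0>0$ and $c\in(0,1)$. There is $\kappa_0$ such that, for $\kappa\ge\kappa_0$, $|b|\le b_0$ and all sufficiently small $L$, the locked chimera is*

- *stable if $b\rho\kappa\le cA$;*
- *oscillatorily unstable if $b\rho\kappa\ge A/c$.*

So every profile with at most half the ring incoherent is realised by a stable locked chimera. For neutral or repulsive coupling, all large detunings work. For weakly attractive coupling they work only up to $\kappa\sim A/(b\rho)$. This gives an analytic instance of the destabilisation by forcing also reported in [7,8].

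In summary, we have proved locking and regularisation in the forced KB ring, with explicit borders for both, and found stable chimeras that exist only because of the force. The results concern spectral stability in the Ott–Antonsen equation, and they give no explicit bound on $L$. The free instability that we remove is monotonic. The suppression of breathing and turbulence at $L\approx7$ in [7] remains a numerical observation.

## Supplementary Material

We write $x_0=\ell/2$, $\Pi f=f-\langle f\rangle$ and $K_\delta=(\delta-\partial^2)^{-1}\Pi$. Then
$$
G=\langle\cdot\rangle+\delta K_\delta,\qquad -\delta^{-1}\partial^2G=1-G=\Pi-\delta K_\delta .
$$
For a real function $U$, let $\nu[U]=s-ir$, with $s,r$ formed from $U$ as in (3). Thus $\nu^2=-2U$, and
$$
m+iq=(\Lambda+\nu)^{-1},\qquad m-iq=(\Lambda+\bar\nu)^{-1}.
$$
We write $U\to u$ for convergence of even functions in $C^2$, and in $C^4$ near $x=0$. The norms of $H^1$ and its dual are $\|\cdot\|_{\pm1}$. In one dimension $H^1$ is an algebra, so every element of $H^{-1}$ defines a compact multiplier $H^1\to H^{-1}$.

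### A. Existence: proof of Theorem 1

Put $h=h_0+\delta^2h_1$, where $h_1\in C^1$ is even with zero mean and $h_0=\sqrt{\omega^2-2\delta^2c}$, $c\in\mathbb R$. Define
$$
U=\frac{\omega^2-|h|^2}{2\delta^2}=c-h_0\operatorname{Re}h_1-\tfrac12\delta^2|h_1|^2,\qquad
z=\frac{\omega-i\delta\nu[U]}{\bar h}.
$$
Then (2) holds with $\mu=\delta\nu$. The mean of the second equation in (1) defines $F=h_0-e^{i\beta}\langle z\rangle$. It remains to solve
$$
h_1=e^{i\beta}K_\delta\Big(\frac{-i\nu[U]}{\bar h}+\frac{\omega-\bar h}{\delta\bar h}\Big),\qquad U(x_0)=0. \tag{S1}
$$
The last fraction is smooth in $(\delta,c,h_1)$ and vanishes at $\delta=0$.

On the open set of $U\in C^1$ with only simple zeros, $1/\nu[U]$ is locally bounded in $L^{3/2}$, and hence continuous into $L^1$. The square root is absolutely continuous, so $U\mapsto\nu[U]$ is $C^1$ into $L^1$, with derivative $v\mapsto-v/\nu$. Since $K_\delta$ maps $L^1$ into $C^1$, system (S1) is $C^1$, including at $\delta=0$.

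At $\delta=0$ it gives $U=c+K_0r$, which is solved by $U=u$. Its derivative in $(c,h_1)$ is the identity plus a compact operator. An element of the kernel is determined by the variation $v$ of $U$, which satisfies
$$
S_0v=-\dot\rho\ \ (\text{a constant}),\qquad v(x_0)=0 .
$$
Here $q=1/r$ on the incoherent arc. We show that $v=0$.

On $[0,x_0]$ consider
$$
\psi_1=4u-xu',\qquad \psi_2=-u'I,\qquad I(x)=\int_0^x\frac{u(0)-u}{u'^2}\,dx .
$$
Direct differentiation gives $S_0\psi_1=-2\rho$ and $S_0\psi_2=-1$. Also $\psi_1(0)\ne0=\psi_2(0)$. Hence $v=c_1\psi_1+c_2\psi_2$ with $\dot\rho=2\rho c_1+c_2$. The condition $v(x_0)=0$ reads
$$
c_1x_0+c_2I(x_0)=0 .
$$
On the coherent arc $v=(\dot\rho/\rho)u$. Matching $u'v'-u''v$ at $x_0$ gives
$$
c_1u'(x_0)^2=c_2\big(u(0)+u'(x_0)^2/\rho\big).
$$
Since $I(x_0)>0$, these two relations force $c_1=c_2=0$.

The implicit function theorem now gives the family, with $U=u+O(\delta)$ in $C^1$. The functions $U$ and $u$ have the same simple zeros, so $\nu[U]=\nu[u]+O(\delta)$ uniformly. The expansions of $z$ and $F$ follow. Differentiating (S1) shows that $h_1$ is bounded in $C^2$ and that $U\to u$. Finally, $F/\delta$ is $C^1$ up to $\delta=0$ and has an invertible derivative in $(b,\Delta)$. This yields the free chimeras. ∎

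### B. A uniform resolvent bound

By conjugation we may assume $\operatorname{Im}\Lambda\ge0$. Then $\Lambda$ and $\bar\nu$ lie in the same quadrant, so
$$
|\Lambda+\bar\nu|\ge(|\Lambda|+|\nu|)/\sqrt2 . \tag{S2}
$$
Averaging $S_\Lambda v_\Lambda=1$ gives $\langle qv_\Lambda\rangle=-1$. Therefore
$$
\chi=\big\langle v_\Lambda/(\Lambda+\bar\nu)\big\rangle-i . \tag{S3}
$$

Near the zeros of $U$, the relation $\nu\nu'=-U'$ gives
$$
\frac1\Lambda\Big(\frac1{\Lambda+\nu}-\frac1\nu\Big)=\frac{(\log(\Lambda+\nu))'}{U'}, \tag{S4}
$$
and likewise for $\bar\nu$. Let $\Lambda\to0$ in the right half-plane and $U\to u$. The logarithm converges in $L^2$, because $|\Lambda+\nu|\ge\big||\Lambda|-|\nu|\big|$ makes its square uniformly integrable. Away from the zeros, the left side converges uniformly. So the difference quotients of $m$ and $q$ at $\Lambda=0$ converge in $H^{-1}$.

Call the limit for $q$ by the name $q_1$. Since $\arg\nu$ jumps by $\pi/2$ at each interface, $q_1$ consists of point masses $-\pi/(2|u'(x_0)|)$ at $\pm x_0$.

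We now work on an interval $[0,x_1]$ extending beyond the first zero $x_0$ of the profile. Even and odd functions on the ring correspond to $x_1=1/2$ with Neumann and Dirichlet conditions, respectively. For Neumann conditions we also allow the profile $\hat u$ with $p=0$, which is needed in SM D.

**Lemma.** *Let $u$ be a profile with $\ell\le1/2$, or $\hat u$ with $p=0$. Let $\operatorname{Re}\Lambda>0$.*

- *(a) With Neumann conditions, $\|v\|_1\le C(1+|\Lambda|^2)\|S_\Lambda v\|_{-1}$.*
- *(b) With Dirichlet conditions, the same bound holds when $|\Lambda|$ lies in a compact subset of $(0,\infty)$.*
- *(c) These bounds hold uniformly for $U\to u$. On the ring, $\chi^U(\Lambda)-\chi(\Lambda/k)\to0$ uniformly for bounded $\Lambda$, where $k^2=U(0)/u(0)$.*

The operator is Fredholm of index zero, so these bounds give invertibility. The delicate point is $\Lambda\to ir(0)$, where two resonances merge. We use a compactness and rescaling strategy like that of Wei, Zhang and Zhao [12] for the Rayleigh equation.

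*Proof. Step 1: large $\Lambda$.* Here $q=O(|\Lambda|^{-2})$ and $|\int q|\asymp|\Lambda|^{-2}$. Split $v=v_0+v_1$ into its mean and the remainder, and put $f=S_\Lambda v$. The equation and its integral give
$$
\|v_1\|_1\le C\big(\|f\|_{-1}+|\Lambda|^{-2}\|v\|_1\big),\qquad
|v_0|\le C\big(|\Lambda|^2\|f\|_{-1}+\|v_1\|_1\big).
$$
This proves (a) for all large complex $\Lambda$, uniformly in nearby profiles.

For bounded $\Lambda$ we argue by contradiction. Suppose that, along a sequence, $\Lambda\to\Lambda_*$, $\|v\|_1=1$ and $\|S_\Lambda v\|_{-1}\to0$.

*Step 2: $\operatorname{Re}\Lambda_*>0$ or $\Lambda_*=0$.* By (S4) the operators converge in norm, so it suffices to show that $S_{\Lambda_*}$ is injective.

If $\Lambda_*$ is not real, $\operatorname{Im}q$ has a strict sign on $(0,x_0)$. A null function vanishes there, and hence everywhere.

Let $\Lambda_*$ be real. In the Dirichlet case, $-u'$ is a positive null function of $S_0$. So $S_0\ge0$, its kernel is spanned by $u'$, and $S_\Lambda>0$ for $\Lambda>0$.

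In the Neumann case, let $v$ be a real null function and put $y=v'$. Then $y$ vanishes at $0$ and on $[x_0,x_1]$. Since $rq\le1$,
$$
\int ry'^2\le\int qv^2=\int y^2 .
$$
Let $M(x)=\int_0^xr$, so that $(rM')'=2u'=2\rho x-2M$. Picone's identity gives
$$
\int_0^{x_0}(ry'^2-y^2)=\int_0^{x_0}\Big[rM^2\big((y/M)'\big)^2+\frac{M-2\rho x}{M}\,y^2\Big].
$$
The ratio $M/x$ decreases strictly to $\rho/\ell\ge2\rho$, so $M>2\rho x$ on $(0,x_0)$. For $p=0$ this inequality is immediate. Hence $y=0$, and then $v=0$.

*Step 3: $\Lambda_*=i\tau$ with $\tau>0$.* Write $-\Lambda^2=E-i\gamma$, where $E\to\tau^2$ and $\gamma\to0^+$. Put $W=-q=r/(E-i\gamma-r^2)$, so that $\operatorname{Im}W\ge0$. Testing with $\bar v$ gives
$$
\int\operatorname{Im}W\,|v|^2\to0,\qquad \int\big(|v'|^2+\operatorname{Re}W\,|v|^2\big)\to0 . \tag{S5}
$$
Define $a$ by $r(a)^2=E$, or $a=0$ if $E\ge r(0)^2$. Then $a$ stays away from $x_0$, and $\operatorname{Re}W\ge0$ for $x\ge a$. If $a>0$, then $|E-r^2|\asymp|x^2-a^2|$ on $[0,x_0]$.

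Suppose $a^2=O(\gamma)$ along a subsequence. Then $|\operatorname{Re}W|\le C\operatorname{Im}W$ on $[0,a)$. By (S5), both $\|v'\|_{L^2}$ and $\int|W||v|^2$ tend to zero. Since $|W|\ge r/C$, this contradicts $\|v\|_1=1$.

Otherwise $\gamma/a^2\to0$. On $[a,a+\gamma/a]$ we have $\operatorname{Im}W\ge1/(C\gamma)$. By (S5), $|v|^2=o(a)$ at some point of this interval. On it $v$ varies by at most $(\gamma/a)^{1/2}$, so
$$
v(a)=o(a^{1/2}).
$$

Fix $d>0$ such that $(1+d)a$ stays below and away from $x_0$. Let $j=\max\{0,1-(x-a)/(da)\}$. Take the test function $\psi=v-v(a)j$ for $x\ge a$, and $\psi=0$ for $x<a$. On $(a,a+da)$,
$$
|W|\le\frac C{a(x-a)},\qquad |\psi|\le(x-a)^{1/2}\|\psi'\|_{L^2}.
$$
The real part of the tested equation therefore gives
$$
\|\psi'\|_{L^2}^2\le o(1)+C|v(a)|a^{-1/2}\|\psi'\|_{L^2}.
$$
Thus $v\to0$ in $H^1(a,x_1)$.

To reach the interior, put $\Phi(y)=a^{-1/2}v(ay)$ on $[0,1+d]$. Then $\Phi\to0$ in $H^1(1,1+d)$, and
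$$
\Phi''=V'\Phi+f_1',\qquad V'=a^2W(ay),\qquad \|f_1\|_{L^2}\to0 .
$$
The primitive $V$ can be chosen bounded in $L^2$. Indeed, $V'$ is bounded for $y\le1/2$, and for $y\ge1/2$
$$
V'=-\frac{a\,r(ay)}{2u'(ay)}\;\partial_y\log\frac{E-i\gamma-2u(ay)}{a^2}.
$$
The prefactor is bounded in $C^1$, and the logarithm is $O\big(1+\big|\log|y-1|\big|\big)$.

With $\Psi=\Phi'-V\Phi-f_1$ we obtain
$$
\Phi'=\Psi+V\Phi+f_1,\qquad \Psi'=-V(\Psi+V\Phi+f_1).
$$
The coefficients are bounded in $L^1$, and the inhomogeneous terms tend to zero in $L^1$. Both unknowns are $o(1)$ at some point of $(1,1+d)$. By Gronwall's inequality they tend to zero uniformly. Hence $\|v'\|_{L^2(0,a)}\to0$, a contradiction. This proves (a) and (b).

*Step 4: nearby profiles.* There are diffeomorphisms $\Xi$ of $[0,x_1]$, tending to the identity in $C^2$, with $U\circ\Xi=k^2u$ on $[0,x_0]$. Near $0$ they are obtained by inverting $\sqrt{U(0)-U}$, and elsewhere on this arc by inverting $U$. Then
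$$
q^U_\Lambda\circ\Xi=k^{-1}q_{\Lambda/k}.
$$
Change variables by $\Xi$ and multiply the test function by $k/\Xi'$. The potential term of $S^U_\Lambda$ becomes exactly that of $S_{\Lambda/k}$. The derivative term changes by $o(1)$ in norm, independently of $\Lambda$.

So the bounds persist, and $v^U_\Lambda-v_{\Lambda/k}\to0$ uniformly for bounded $\Lambda$. The claim about $\chi$ follows from (S2), (S3) and the uniform integrability of $1/|\nu[U]|$. ∎

### C. The eigenvalue problem: proof of Theorem 2

The linearisation of (1) is
$$
\mathcal L\zeta=-\mu\zeta-\tfrac i2(\eta+z^2\bar\eta),\qquad \eta=e^{i\beta}G\zeta .
$$
It is a compact perturbation of multiplication by $-\mu$. Its spectrum in the right half-plane therefore consists of eigenvalues, and their eigenfunctions are continuous.

*Size of the spectrum.* In the supremum norm,
$$
\mathcal L(iz)=\tfrac12(z^2\bar F-F)=-(\operatorname{Im}F)\,iz+O(\delta^2),
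$$
$$
\mathcal L\xi=-\operatorname{Re}\langle\xi\rangle\,iz+O(\delta\|\xi\|_\infty).
$$
So $\mathcal L=O(\delta)$ in the norm $\inf\{|a|+\|\xi\|_\infty:\ \zeta=iaz+\delta\xi,\ a\in\mathbb R\}$. All eigenvalues $\delta\Lambda$ thus satisfy $|\Lambda|\le R$, with $R$ independent of $\delta$.

*An exact reformulation.* Complexify, replacing $(\zeta,\bar\zeta)$ by independent functions $\zeta_\pm$, with $\eta_\pm=e^{\pm i\beta}G\zeta_\pm$. For the stationary quantities $h,z,\nu,F$, the subscript $+$ denotes the quantity and $-$ its conjugate. In this section $\nu,m,q,S_\Lambda$ are formed from the exact profile $U$.

Define functions $v,w$ by the invertible substitution
$$
\eta_\pm=h_\pm\big[\pm iw-\delta(\Lambda w+\delta v)/\omega\big].
$$
Since $h=z(\omega+i\mu)$ and $z^2\bar h=z(\omega-i\mu)$, the eigenvalue equation is equivalent to
$$
\zeta_\pm=\pm iz_\pm(w+\delta g_\pm),\qquad g_\pm=\frac v{\Lambda+\nu_\pm}=(m\pm iq)v .
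$$
Write $w=w_0+\delta^2w_1$, with $w_0$ constant and $\langle w_1\rangle=0$. Using $h-e^{i\beta}Gz=F$, the relations $\eta_\pm=e^{\pm i\beta}G\zeta_\pm$ become
$$
\frac{F_\pm}\delta w_0\pm\frac{ih_\pm}\omega(\Lambda w+\delta v)+\delta\big[h_\pm w_1-e^{\pm i\beta}G(z_\pm w_1)\big]=e^{\pm i\beta}G(z_\pm g_\pm). \tag{S6}
$$
The nonsmooth factor on the right is removed by the identity
$$
z_\pm g_\pm=\big[(\omega\pm i\delta\Lambda)g_\pm\mp i\delta v\big]/h_\mp .
$$

Equation (S6) is equivalent to its mean together with its image under $-\delta^{-1}\partial^2$. We have $h=1+O(\delta)$ and $h',h''=O(\delta^2)$. The two parts are therefore
$$
\big[-\kappa\pm i(\Lambda+B-b)\big]w_0=\langle g_\pm\rangle+O(\delta N),
$$
$$
-(w_1\pm iv)''=\Pi g_\pm+O(\delta N)\quad\text{in }H^{-1},
$$
where
$$
N=|w_0|+\|w_1\|_1+\|v\|_1+\|g_+\|_{-1}+\|g_-\|_{-1}.
$$
The remainders are linear in $(w_0,w_1,v,g_\pm)$, with coefficients polynomial in $\Lambda$. Sums and differences give the equivalent system
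$$
\begin{aligned}
S_\Lambda v+(\Lambda+B-b)w_0&=O(\delta N),\\
-w_1''-\Pi(mv)&=O(\delta N),\\
\kappa w_0+\langle mv\rangle&=O(\delta N).
\end{aligned} \tag{S7}
$$
Moreover, (S2) and the identities $g_+-g_-=2iqv=-2i(v''+S_\Lambda v)$ give
$$
\|g_\pm\|_{-1}\le C\big(\|v\|_1+\|S_\Lambda v\|_{-1}\big). \tag{S8}
$$
The problem splits into even and odd parts.

*Even perturbations.* By the Lemma and (S8), a Neumann series solves the first two equations of (S7) uniquely for given $w_0$, with $N\le C|w_0|$. The third equation becomes $D_\delta(\Lambda)w_0=0$. Here $D_\delta$ is holomorphic, and
$$
D_\delta(\Lambda)=(\Lambda+B-b)\chi^U(\Lambda)-\kappa+O(\delta)=D(\Lambda/k)+o(1),
$$
uniformly for $\operatorname{Re}\Lambda>0$ and bounded $\Lambda$.

If $|D|$ is bounded below, there is no unstable even eigenvalue. If $D$ has a zero in the half-plane, Hurwitz's theorem gives one. The function $D$ is not identically zero, since $D\sim-\Lambda^2/\rho$ at infinity (SM E).

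*Odd perturbations.* Now $w_0=0$ and all means vanish. Part (b) of the Lemma and (S8) exclude eigenvalues with $|\Lambda|$ bounded away from zero. It remains to exclude a sequence with $\delta\to0$, $\Lambda\to0$ and $\operatorname{Re}\Lambda>0$.

Write the first two equations of (S7) as $\mathcal M_\delta(\Lambda)(v,w_1)=0$, an operator equation from odd $H^1\times H^1$ to its dual. By (S4), in operator norm,
$$
\mathcal M_\delta(\Lambda)=\mathcal M_\delta(0)+\Lambda\big(\mathcal P+o(1)\big),\qquad \mathcal M_\delta(0)\to\mathcal M_0 .
$$
The first component of $\mathcal P(v,w_1)$ is $-q_1v$. The limit $\mathcal M_0(v,w_1)=(S_0v,\,-w_1''-mv)$ has index zero. Its kernel is one-dimensional, with $v=u'$. Its cokernel is spanned by pairing the first component with $u'$.

Differentiating the stationary equation in $x$ gives a null vector of $\mathcal M_\delta(0)$, corresponding to $\zeta=z'\in L^1$ and $\eta=h'\in C^1$. So $\mathcal M_\delta(0)$ also has a nontrivial cokernel. Along a subsequence, its normalised cokernel functionals converge to a nonzero multiple of that of $\mathcal M_0$. Likewise, the normalised eigenvectors converge to a null vector of $\mathcal M_0$.

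Apply the cokernel functional to the eigenvalue equation, divide by $\Lambda$, and pass to the limit. This gives $\langle q_1u'^2\rangle=0$. But $\langle q_1u'^2\rangle=-\pi|u'(x_0)|\ne0$, a contradiction.

Every step remains valid if $(\ell,b,\Delta)$ converge along with $\delta\to0$. This proves the stated uniformity. ∎

### D. Narrow chimeras: proof of Theorem 3

As $\ell\to0$, (4) gives $T\asymp\ell^{-1}$ and $\rho\asymp\ell^3$. The identity $S_\Lambda(\Lambda^2+u)=-\rho+qu$ yields
$$
\rho v_\Lambda=-\Lambda^2-u+\psi,\qquad \psi=S_\Lambda^{-1}(qu)=\tfrac12\big(\Lambda^2+S_\Lambda^{-1}r\big). \tag{S9}
$$
The function $\psi$ is constant on the coherent arc. Rescale by $\hat x=Tx$, $\hat\Lambda=T^2\Lambda$ and $\hat\psi=T^4\psi$. Then $\hat\psi$ solves a Neumann problem on a fixed interval, with profiles converging to $\hat u$ at $p=0$.

The Lemma bounds $\hat\psi$ uniformly in $\operatorname{Re}\Lambda>0$. For bounded $\hat\Lambda$, use the last expression in (S9). For large $\hat\Lambda$, use $\hat q\hat u=O(|\hat\Lambda|^{-2})$. Hence $\psi/\rho=O(\ell)$, and $u/\rho=O(\ell)$ on the incoherent arc. With $\Lambda=\sqrt\rho\,\sigma$ this gives, uniformly,
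$$
v_\Lambda=-\sigma^2+\frac{s^2}{2\rho}+O(\ell).
$$

Insert this in (S3). By (S2) and $\int_{|x|<x_0}dx/r=O(\ell^{-1})$, the incoherent arc contributes $O(\ell|\sigma|+\sqrt\rho)$ to $\sqrt\rho\,\chi$. On the coherent arc put $x=x_0+(1-\ell)y$. There
$$
s=\sqrt\rho\,(1-\ell)s_*(y),\qquad s_*=\sqrt{y(1-y)} .
$$
Since $1/s_*$ is integrable,
$$
\sqrt\rho\,\chi=-\int_0^1\frac{\sigma^2-s_*^2/2}{\sigma+s_*}\,dy+O\big(\ell(1+|\sigma|)\big).
$$
Consequently
$$
D(\sqrt\rho\,\sigma)=-\tfrac12P(\sigma)+O\big(\ell(1+|\sigma|^2)\big), \tag{S10}
$$
where
$$
P=\Big(\sigma+\frac\pi8(1-\theta)\Big)Q+2\kappa,\qquad
Q=\sigma-\frac\pi8+\sigma^2\int_0^1\frac{dy}{\sigma+s_*}.
$$
The function $P$ is continuous on the closed right half-plane, and $P\sim2\sigma^2$ at infinity. By (S10), Hurwitz's theorem and Theorem 2, it suffices to locate its zeros.

We have $P(0)=2(\kappa-\kappa_c)$, so $P$ has a positive zero if $\kappa<\kappa_c$. For $(\theta,\kappa)=(1,0)$ we have $P=\sigma Q$ and $Q(0)<0$, which again gives a positive zero.

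Now let $\kappa>\kappa_c$. Put $\sigma=it/2$ and $n=t^2/(t^2+4s_*^2)$. Then
$$
Q=-\frac\pi8\gamma_1+\frac{it}2\gamma_2,\qquad
\gamma_1=1+\frac8\pi\int_0^1s_*n\,dy,\qquad
\gamma_2=1+\int_0^1n\,dy .
$$
The substitution $2s_*=\sin\phi$ gives the closed forms in the main text. Both $\gamma_1$ and $\gamma_2$ increase with $t$. Since $n$ decreases with $s_*$ and $\int s_*=\pi/8$, Chebyshev's inequality gives $\gamma_1<\gamma_2$. Thus $\Theta>0$.

On the imaginary axis,
$$
\operatorname{Re}P=2\Big(\kappa-\kappa_c\gamma_1-\frac{t^2\gamma_2}8\Big),\qquad
\operatorname{Im}P=\frac{\pi t\gamma_2}{16}\,(\Theta-\theta).
$$
The real part decreases strictly from a positive value to $-\infty$, and it vanishes at the root $t$ named in the theorem. Along the positive imaginary axis, $\arg P$ therefore changes by $+\pi$ if $\theta<\Theta(t)$ and by $-\pi$ if $\theta>\Theta(t)$. By the argument principle, $P$ has no zeros in the closed right half-plane in the first case. In the second it has two in the open half-plane. ∎

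### E. Strong forcing: proof of Theorem 4

By Step 1 of the Lemma, the function $\psi$ in (S9) is bounded and holomorphic in $\Lambda^{-2}$ near $\Lambda=\infty$. Its limit there has zero second derivative, so it is a constant $-c_0$. Therefore
$$
\xi:=-\frac{\rho v_\Lambda}{\Lambda^2+2u}=1+\frac{c_0-u}{\Lambda^2}+O(\Lambda^{-4})
$$
is a power series in $\Lambda^{-2}$ with real coefficients.

On both arcs $m=(\Lambda-s)/(\Lambda^2+2u)$. Hence
$$
-\rho D=\mathcal E+\Lambda\mathcal J+\rho\kappa,
$$
where $\mathcal E$ and $\mathcal J$ are the even functions of $\Lambda$
$$
\mathcal E=\big\langle(\Lambda^2-(B-b)s)\xi\big\rangle=\Lambda^2+O(1),
$$
$$
\mathcal J=\big\langle(B-b-s)\xi\big\rangle=-b\big(1+O(\Lambda^{-2})\big)-A\Lambda^{-2}+O(\Lambda^{-4}).
$$
Both are real on the imaginary axis.

Fix $R_1$ such that these expansions hold for $|\Lambda|\ge R_1$. By the Lemma and (S3), $\chi$ is bounded for $|\Lambda|\le R_1$, $\operatorname{Re}\Lambda>0$. So $|D|\ge\kappa/2$ there for large $\kappa$.

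Any zero with $|\Lambda|\ge R_1$ satisfies $\Lambda^2+\rho\kappa=O(|\Lambda|)$. It thus lies within a bounded distance of $\pm i\tau$, where $\tau\sim\sqrt{\rho\kappa}$ is the positive root of $\mathcal E(i\tau)+\rho\kappa=0$.

On a disc of fixed radius about $i\tau$, the derivative of $-\rho D$ is $2i\tau(1+o(1))$. Its value at the centre is $i\tau\mathcal J(i\tau)$, and $\mathcal J(i\tau)$ is bounded. A sufficiently large such disc therefore contains exactly one zero,
$$
\Lambda=i\tau-\tfrac12\mathcal J(i\tau)\big(1+o(1)\big).
$$
Since $\mathcal J(i\tau)$ is real,
$$
\operatorname{Re}\Lambda=\frac b2\big(1+o(1)\big)-\frac A{2\rho\kappa}\big(1+o(1)\big)
$$
as $\kappa\to\infty$, uniformly for $|b|\le b_0$.

If $b\rho\kappa\le cA$, this zero and its conjugate lie in the left half-plane, and $|D|$ is bounded away from zero on the right half-plane. If $b\rho\kappa\ge A/c$, they lie in the right half-plane. Theorem 2 completes the proof. ∎
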